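\documentclass[11pt, a4paper]{amsproc}

\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CH}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CCZ}{\mathrm{CCZ}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}

\title{Block decompositions in the Clifford hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note disproves the conjecture of Wang and Zhang that every gate in the $k$-th level of the Clifford hierarchy splits, up to Clifford gates, into blocks of level at most $k-3$. For every $k\ge 9$ we construct a gate of level $k$ all of whose blocks have level $k$ again. One has to pass to blocks at least $2^{k-8}$ times before the level drops at all. The same method shows that the $k$-th level cannot be tested on $n$ qubits in time polynomial in $n$, $2^k$ and $1/\varepsilon$, unless $\mathrm{NP}\subseteq\mathrm{BQP}$.
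\end{abstract}

\maketitle

\section*{Introduction and basic definitions}

The Clifford hierarchy was introduced by Gottesman and Chuang \cite{GC} as a supply of gates that can be applied fault-tolerantly by teleportation. A \emph{gate} on $n$ qubits is a unitary operator on $(\C^2)^{\otimes n}$. Let $\CH_1$ be the group of Pauli gates, with arbitrary phases, and put
\[
\CH_{k+1}:=\{U\mid UPU^*\in\CH_k \text{ for all } P\in\CH_1\}.
\]
These sets increase with $k$, and $\CH_2$ is the Clifford group. The \emph{level} of $U$ is the least $k$ with $U\in\CH_k$. We call $U$ and $C_1UC_2$ \emph{equivalent} if $C_1,C_2\in\CH_2$. For $k\ge2$ the set $\CH_k$ is closed under equivalence, see \cite{ZCC}.

A \emph{block decomposition} of $U$ with $m$ control qubits is an expression
\begin{equation}\label{eq:block}
U=C_1\Big(\sum_{x\in\F_2^m}|\pi(x)\rangle\langle x|\otimes V_x\Big)C_2,
\end{equation}
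where $C_1,C_2$ are Clifford gates, $\pi$ is a permutation of $\F_2^m$, and the $V_x$ are gates on $n-m$ qubits. A \emph{block} of $U$ is any gate $V_x$ that occurs in such an expression.

Zeng, Chen and Chuang \cite{ZCC} conjectured in 2007 that every gate in the hierarchy is \emph{generalized semi-Clifford}, i.e., that one can always take $m=n$. This holds for $\CH_3$ by Beigi and Shor \cite{BS}, and for $\CH_4$ by Marcus, Subramanian and Dall'Agnol \cite{MSD} and by Wang and Zhang \cite{WZ}. Recently, de Silva and Lautsch \cite{dSL} found a counterexample in $\CH_5$. Their gate still has a decomposition whose blocks are Clifford gates, three levels below the gate itself. Wang and Zhang proposed the following replacement for the original conjecture.

\begin{conj}[\cite{WZ}]
For $k\ge3$, every gate in $\CH_k$ has a block decomposition with $m\ge1$ in which every block lies in $\CH_{k-3}$.
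\end{conj}

This would describe the whole hierarchy recursively, in about $k/3$ steps. Our main result shows that the level need not drop at all, and that exponentially many steps can be necessary.

\begin{theorem}\label{main}
For every $k\ge9$ there is a gate $U\in\CH_k$ on $46\cdot2^{k-8}+8$ qubits such that no block of $U$ lies in $\CH_{k-1}$. More generally, no gate obtained from $U$ by passing to a block fewer than $2^{k-8}$ times lies in $\CH_{k-1}$.

There is also a gate in $\CH_8$ with no block in $\CH_6$. Thus the conjecture is false for every $k\ge8$.
\end{theorem}

The first assertion is best possible, since blocks of a gate in $\CH_k$ always lie in $\CH_k$. The number of steps is linear in the number of qubits, which is optimal up to a constant factor. The gates are explicit products of two third-level gates.

\medskip

The idea comes from the work of Alekseev and Thom \cite{AT} on polynomial maps between groups in the sense of Leibman \cite{Lei}. Put $\partial_PU:=PUP^*U^*$. Then $U\in\CH_{k+1}$ if and only if $\partial_PU\in\CH_k$ for all Pauli gates $P$. So membership in the hierarchy says that the map $P\mapsto PUP^*$ into the projective unitary group is polynomial, cf.\ \cite{BGJ,JU}. Such a condition restricts the first differences only one at a time, and \cite{AT} shows how little this says about all of them together. Each normalized first difference of a cubic map on the group of order $3$ generates a group of order at most $27$. Nevertheless, explicit matrices give cubic maps that generate infinite arithmetic groups.

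We use a version of this phenomenon in characteristic $2$. On a register of qubits, each single difference gives rise to a unipotent group, whereas all differences together act irreducibly. The first property keeps the gate in the hierarchy. The second prevents a block decomposition from reaching into the register. We let each register control the next one, and show that the level grows only logarithmically with the length of the chain.

The closest earlier constructions are the following. In \cite{dSL}, the absence of an invariant Lagrangian subspace is the obstruction to being generalized semi-Clifford, and one of our registers plays the role of the target qubits there. Xu and Wang \cite{XW} showed that the level of a controlled Clifford gate, when finite, is logarithmic in the order of its target. Proposition~\ref{prop:level} rests on a similar doubling.

\medskip

Our second result concerns the problem of testing membership in $\CH_k$, see \cite{Low,BGJ,BBCDH}. Let $\tr$ be the normalized trace and $\|\cdot\|_2$ the associated Hilbert--Schmidt norm. Put $\dist(U,U'):=\min_{|\lambda|=1}\|U-\lambda U'\|_2$. The natural test uses $O(2^k)$ queries per round to estimate the uniformity measure
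\[
\|U\|_{P^{k+1}}^{2^{k+1}}:=\mathbb E_{P_1,\dots,P_k}\big|\tr(\partial_{P_k}\cdots\partial_{P_1}U)\big|^2,
\]
which equals $1$ exactly on $\CH_k$. Bao, Bri\"et, Castro-Silva, van Dordrecht and Helsen \cite{BBCDH} proved that this test is sound for $k=3$ and asked about higher levels. In the commutative analogue, polynomials of degree $k$ on $\F_2^n$ can be tested in time polynomial in $n$, $2^k$ and $1/\varepsilon$, see \cite{AKKLR}. The hierarchy behaves differently.

\begin{theorem}\label{thm:test}
\leavevmode
\begin{enumerate}
\item Suppose that a bounded-error quantum algorithm, given $k$, $\varepsilon$ and access to an $n$-qubit gate $U$ and its inverse, distinguishes $U\in\CH_k$ from $\dist(U,\CH_k)\ge\varepsilon$ in time polynomial in $n$, $2^k$ and $1/\varepsilon$. Then $\mathrm{NP}\subseteq\mathrm{BQP}$.
\item For every $k\ge6$ there is a gate $U$ with
\[
\dist(U,\CH_k)\ge2^{1-k}\quad\text{and}\quad \|U\|_{P^{k+1}}^{2^{k+1}}\ge1-(3/4)^{2^{k-4}-2}.
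\]
\end{enumerate}
\end{theorem}

Section~\ref{sec:blocks} contains general facts about blocks. In Section~\ref{sec:two} we reduce the study of products of two diagonal gates to linear algebra over $\F_2$. Theorem~\ref{main} is proved in Section~\ref{sec:chain} and Theorem~\ref{thm:test} in Section~\ref{sec:test}.

\section{Blocks and Pauli algebras}\label{sec:blocks}

\begin{lemma}\label{lem:level}
If $U\in\CH_k$ and $k\ge2$, then every block of $U$ lies in $\CH_k$.
\end{lemma}

\begin{proof}
We may assume that $C_1=C_2=1$ in \eqref{eq:block}. For gates of this form we prove the claim for all $k\ge1$ by induction. It is clear for Pauli gates. If $U\in\CH_{k+1}$ and $P$ is a Pauli gate on $n-m$ qubits, then
\[
U(1\otimes P)U^*=\sum_x|\pi(x)\rangle\langle\pi(x)|\otimes V_xPV_x^*
\]
lies in $\CH_k$. Hence $V_xPV_x^*\in\CH_k$ for all $P$, and so $V_x\in\CH_{k+1}$.
\end{proof}

Let $Q$ be the set of qubits and let $E$ be the Pauli group modulo scalars, written additively. It is a symplectic space over $\F_2$ with basis $X_u,Z_u$ for $u\in Q$. We call these basis vectors \emph{letters}.

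For a subspace $L\subseteq E$, let $\A(L)$ be the linear span of the Pauli gates whose class lies in $L$. This is an algebra with commutant $\A(L^\perp)$. Under conjugation by the Pauli group, the matrix algebra splits into pairwise distinct characters, with the Pauli gates as eigenvectors. Hence the algebras $\A(L)$ are exactly the unital subalgebras that are normalized by all Pauli gates.

We call $L$ \emph{stable} for a gate $U$ if $U^*\A(L)U=\A(L')$ for some subspace $L'$. Equivalently, $\A(L)$ is normalized by $UPU^*$ for all Pauli gates $P$. Stable subspaces are closed under sums, intersections and orthogonal complements, and the map $L\mapsto L'$ respects these operations. A \emph{cut} of $U$ is an isotropic stable subspace.

Given \eqref{eq:block}, the classes of $C_1Z_iC_1^*$ for $1\le i\le m$ span a cut. Conversely, let $L$ be a cut of dimension $m$. Clifford gates move $\A(L)$ and $\A(L')$ to the algebra of diagonal matrices on the first $m$ qubits. A gate that normalizes this algebra permutes its minimal projections, so we obtain a decomposition \eqref{eq:block}.

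The \emph{blocks along $L$} can be described intrinsically. Let $p$ be a minimal projection of $\A(L)$ and put $p'=U^*pU$. Conjugation by $U$ gives an isomorphism
\begin{equation}\label{eq:intrinsic}
p'\A(L'^\perp)\longrightarrow p\A(L^\perp).
\end{equation}
Both sides are full matrix algebras with a distinguished Pauli group. The block at $p$ is the gate that implements \eqref{eq:intrinsic}, and it is well defined up to equivalence.

If $L\subseteq N$ are cuts, then \eqref{eq:intrinsic} maps $p'\A(N')$ onto $p\A(N)$. Thus $N/L$ is a cut of every block along $L$, and the resulting blocks of blocks are precisely the blocks of $U$ along $N$.

\begin{lemma}\label{lem:exchange}
If $L$ and $M$ are cuts of $U$, then so are $L+(M\cap L^\perp)$ and $M+(L\cap M^\perp)$. These two cuts have the same blocks, up to equivalence.
\end{lemma}

\begin{proof}
Put $S=L+M$ and $N=L+(M\cap L^\perp)=S\cap L^\perp$. Then $N$ is stable and isotropic, it contains $S\cap S^\perp$, and $N^\perp=S^\perp+L$.

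Let $p$ be a minimal projection of $\A(N)$, and let $e\ge p$ be the minimal projection of $\A(S\cap S^\perp)$ above it. Since $\A(S\cap S^\perp)$ is the center of $\A(S^\perp)$, the algebra $e\A(S^\perp)$ is simple. It commutes with $p$, and multiplication by $p$ maps it onto $p\A(N^\perp)$. This map is therefore an isomorphism, and it respects the Pauli groups.

The same holds for the primed objects. So the block at $p$ is the gate that implements the isomorphism $e'\A(S'^\perp)\to e\A(S^\perp)$ given by $U$. Every minimal projection $e$ occurs for some $p$. This description of the set of blocks involves only $S$, and hence is symmetric in $L$ and $M$.
\end{proof}

We say that a gate $W$ \emph{reduces to} $U$ if either $W$ is equivalent to $U$, or $W$ has a non-zero cut along which every block reduces to $U$. This is a recursion on the number of qubits. By Lemma~\ref{lem:level}, if $W\in\CH_k$ reduces to $U$ and $k\ge2$, then $U\in\CH_k$.

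\begin{lemma}\label{lem:reduce}
Let $M$ be a cut of $U$ that is maximal under inclusion, and assume that all blocks along $M$ are equivalent to a gate $\widetilde U$. If $W$ reduces to $U$, then every block of $W$ reduces to $\widetilde U$.
\end{lemma}

\begin{proof}
We use induction on the number of qubits of $W$. Let $W_1$ be a block of $W$ along a cut $L$. It suffices to find a cut of $W_1$, possibly zero, along which every block reduces to $\widetilde U$.

If $W$ is equivalent to $U$, we may assume that $W=U$. By maximality we have $M+(L\cap M^\perp)=M$. By Lemma~\ref{lem:exchange}, all blocks of $W_1$ along $(L+(M\cap L^\perp))/L$ are then equivalent to $\widetilde U$.

Otherwise, $W$ has a non-zero cut $N$ whose blocks all reduce to $U$. By Lemma~\ref{lem:exchange}, every block of $W_1$ along $(L+(N\cap L^\perp))/L$ is a block of one of these gates. It reduces to $\widetilde U$ by induction.
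\end{proof}

\section{Products of two diagonal gates}\label{sec:two}

Let $T=\mathrm{diag}(1,e^{i\pi/4})$, let $\CCZ_{uvw}$ be the diagonal gate $|z\rangle\mapsto(-1)^{z_uz_vz_w}|z\rangle$ on three distinct qubits, and let $H$ be the Hadamard gate on all qubits. Throughout this section we consider
\[
U=DD',
\]
where $D$ is a product of distinct gates of the form $T_u$ or $\CCZ_{uvw}$, and $HD'H$ is a product of distinct gates $\CCZ_{uvw}$. Both $D$ and $D'$ lie in $\CH_3$.

For $x\in\F_2^Q$ define a symmetric matrix $A_x$ as follows. For $u\ne v$, the entry $A_x(u,v)$ is the sum of $x_w$ over all factors $\CCZ_{uvw}$ of $D$. The entry $A_x(u,u)$ is $x_u$ if $T_u$ is a factor of $D$, and zero otherwise. Define $B_y$ in the same way from $HD'H$. We obtain endomorphisms of $E$ by setting
\begin{align*}
a_xX_u&=\sum_vA_x(u,v)Z_v, & a_xZ_u&=0,\\
b_yZ_u&=\sum_vB_y(u,v)X_v, & b_yX_u&=0.
\end{align*}
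Note that $a_xa_{x'}=b_yb_{y'}=0$.

Let $P$ be a Pauli gate proportional to $X^xZ^y$. Then $D^*PD$ and $D'PD'^*$ are Clifford gates, and their actions on $E$ are
\begin{equation}\label{eq:action}
D^*PD\mapsto1+a_x,\qquad D'PD'^*\mapsto1+b_y.
\end{equation}
Indeed, it suffices to check this for a single factor. Conjugation by $T_u$ multiplies $X^x$ by a scalar and by $T_u^{\pm2x_u}$. Conjugation by $\CCZ_{uvw}$ multiplies $X^x$ by a diagonal sign with quadratic part $x_uz_vz_w+x_vz_uz_w+x_wz_uz_v$.

\begin{prop}\label{prop:cut}
If $L$ is a cut of $U$, then $D^*\A(L)D=\A(N)$ for an isotropic subspace $N$ that is invariant under all $a_x$ and $b_y$.
\end{prop}

\begin{proof}
The algebra $\A(L)$ is normalized by all $P$ and all $UPU^*$. Hence $D^*\A(L)D$ is normalized by all $D^*PD$ and all $D'PD'^*$. The former include the gates $Z_u$ and the latter include the gates $X_u$. So the algebra has the form $\A(N)$. It is commutative, which means that $N$ is isotropic. Invariance follows from \eqref{eq:action}.
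\end{proof}

We turn to the level of $U$. Given Pauli gates $P_0,P_1,\dots$, put
\[
w_1=UP_0U^*,\qquad w_{j+1}=w_jP_jw_j^*,\qquad K_j=D^*w_jD.
\]
Then $K_1=D'P_0D'^*$ and $K_{j+1}=K_j(D^*P_jD)K_j^*$, so all $K_j$ are Clifford gates. Let $y$ be the $Z$-part of $P_0$, and let $x_j$ be the $X$-part of $P_j$. By \eqref{eq:action}, the actions $g_j$ of $K_j$ on $E$ satisfy
\begin{equation}\label{eq:recursion}
g_j^2=1,\qquad g_1=1+b_y,\qquad g_{j+1}=1+g_ja_{x_j}g_j.
\end{equation}

For fixed $y$, we define a directed graph $\Gamma_y$ on the set of letters. It has an \emph{$a$-arrow} $X_u\to Z_v$ whenever $A_x(u,v)\ne0$ for some $x$. It has a \emph{$b$-arrow} $Z_u\Rightarrow X_v$ whenever $B_y(u,v)\ne0$ for the given $y$. Walks in $\Gamma_y$ are directed and may repeat arrows.

\begin{prop}\label{prop:level}
Let $k\ge4$.
\begin{enumerate}
\item If every walk in $\Gamma_y$ has fewer than $2^{k-4}$ $b$-arrows, then $UP_0U^*\in\CH_{k-1}$ for every Pauli gate $P_0$ with $Z$-part $y$.
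\item If $U\in\CH_k$, then for all choices of $y,x_1,\dots,x_{k-2}$ we have $g_{k-1}=1+a_x$ for some $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_Z$ be the span of the letters $Z_u$, and let $\beta_j\colon E_Z\to E/E_Z$ be the map induced by $g_j$. Since $a_x$ kills $E_Z$ and has image in $E_Z$, formula \eqref{eq:recursion} gives
\begin{equation}\label{eq:doubling}
\beta_1=B_y,\qquad\beta_{j+1}=\beta_jA_{x_j}\beta_j.
\end{equation}
Thus $\beta_j$ is an alternating product of $2^{j-1}$ copies of $B_y$ with matrices $A_x$. A non-zero entry of $\beta_j$ therefore yields a walk with $2^{j-1}$ $b$-arrows.

Under the hypothesis of (1) we conclude that $\beta_{k-3}=0$. So $g_{k-3}$ preserves $E_Z$, and by \eqref{eq:recursion} the map $g_{k-2}$ fixes $E_Z$ pointwise. Hence $K_{k-2}=X^x\Lambda$ for some $x$ and some diagonal Clifford gate $\Lambda$. It follows that $w_{k-2}=(DX^xD^*)\Lambda$ is a Clifford gate. This holds for all $P_1,\dots,P_{k-3}$, so $w_1\in\CH_{k-1}$.

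If $U\in\CH_k$, then $w_{k-1}$ is a Pauli gate, and (2) follows from \eqref{eq:action}.
\end{proof}

\section{A chain of registers}\label{sec:chain}

\subsection{The construction}

Fix integers $\ell,s\ge1$ and put $q=2^s$. We use disjoint registers $R_0,\dots,R_\ell$. The qubits of each register are numbered $1,\dots,2r$, where $r=15$ for the \emph{short} registers $R_0,\dots,R_{\ell-1}$ and $r=q+4$ for $R_\ell$. For $i\ge1$, the qubits $6,12,18,24$ of $R_{i-1}$ are called the \emph{controls of $R_i$}. We denote them by $c,c',d,d'$, in this order.

In each $R_i$ with $i\ge1$ we join consecutive qubits by links. Each link is labelled by a sum of controls of $R_i$.
\begin{itemize}
\item The \emph{even links} are $\{2h,2h+1\}$ for $1\le h<r$. The link $\{4,5\}$ has label $c'$, and all others have label $c$.
\item The \emph{odd links} are $\{2h-1,2h\}$ for $1\le h\le r$. In a short register their labels are $d+d',\,d',\,d$, repeated five times. In $R_\ell$ their labels are
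\[
d+d',\quad d',\quad\underbrace{d,\ \dots,\ d}_{q},\quad d',\quad d+d'.
\]
\end{itemize}
The gate of a link $\{u,v\}$ is the product of $\CCZ_{uvw}$ over the one or two controls $w$ in its label.

Let $0\le j\le\ell$. We define the following gates on $R_j\cup\dots\cup R_\ell$. The gate $D_j$ is the product of the gates of all even links in $R_{j+1},\dots,R_\ell$, and of the gates $T$ on the first and the last qubit of each of $R_j,\dots,R_\ell$. The gate $HD_j'H$ is the product of the gates of all odd links in $R_{j+1},\dots,R_\ell$. We put
\[
U_j=D_jD_j'.
\]

The graphs $\Gamma_y$ for $U_j$ have two kinds of arrows. \emph{Internal} arrows join letters of the same register. For $i>j$, those in $R_i$ belong to the cycle
\begin{equation}\label{eq:cycle}
\begin{split}
X_1\to Z_1\Rightarrow X_2\to Z_3\Rightarrow{}&\cdots\Rightarrow X_{2r}\to Z_{2r}\\
&\Rightarrow X_{2r-1}\to\cdots\to Z_2\Rightarrow X_1,
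\end{split}
\end{equation}
which passes once through each of the $4r$ letters of $R_i$. A $b$-arrow of this cycle is present in $\Gamma_y$ if and only if the label of its link, viewed as a linear form, does not vanish at $y$. In $R_j$ the only internal arrows are $X_1\to Z_1$ and $X_{2r}\to Z_{2r}$.

All other arrows join a letter of $R_i$ to a letter of one of its controls. \emph{Forward} arrows go from $R_{i-1}$ to $R_i$ and start at one of the letters $X_c,X_{c'},Z_d,Z_{d'}$. \emph{Backward} arrows go from $R_i$ to $R_{i-1}$ and end at one of the letters $Z_c,Z_{c'},X_d,X_{d'}$. We call these eight letters of $R_{i-1}$ \emph{marked}.

The labels are chosen so as to exploit one observation: for every $y$, at least one of the three forms $d$, $d'$, $d+d'$ vanishes at $y$.

\subsection{The level}

\begin{lemma}\label{lem:upper}
If $6\ell+q-2<2^{k-4}$, then $U_0\in\CH_k$.
\end{lemma}

\begin{proof}
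Fix $y$. By Proposition~\ref{prop:level}(1), it suffices to show that a walk in $\Gamma_y$ has at most $6\ell+q-2$ $b$-arrows.

Consider a short register $R_i$ with $i\ge1$. The $b$-arrows of \eqref{eq:cycle} fall into ten consecutive triples, each with three different labels. The marked letters cut the cycle into arcs, each of which contains one or two complete triples. In every triple at least one arrow is absent from $\Gamma_y$. Hence an internal walk
\begin{itemize}
\item[(a)] never joins two different marked letters,
\item[(b)] has at most $2$ $b$-arrows if it starts or ends at a marked letter, and
\item[(c)] has at most $4$ $b$-arrows in any case.
\end{itemize}
In $R_0$ there are no internal $b$-arrows, and (a) is clear. In $R_\ell$, an internal walk has at most $q+2$ $b$-arrows if $d+d'$ vanishes at $y$, at most $q$ if $d'$ vanishes, and at most $4$ if $d$ vanishes. As $q\ge2$, every internal walk in every register has at most $q+2$ $b$-arrows.

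Now take an arbitrary walk. By (a), no forward arrow can occur after a backward arrow. So the walk has at most $\ell$ forward arrows, followed by at most $\ell$ backward arrows, and these separate it into internal walks. One internal walk lies after all forward arrows and before all backward arrows. Each of the others starts or ends at a marked letter, and each short register contains at most two of them. By (b), the number of $b$-arrows is at most
\[
2\ell+4(\ell-1)+(q+2)=6\ell+q-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
The gate $U_{\ell-1}$ does not lie in $\CH_{s+4}$.
\end{lemma}

\begin{proof}
Write $e_u$ for the standard basis vectors of $\F_2^Q$. Let $c,c',d,d'$ be the controls of $R_\ell$, and put
\[
a=a_{e_c},\qquad a'=a_{e_{c'}},\qquad b=b_{e_d},\qquad\sigma=1+a,\qquad\tau=1+b.
\]
For the gate $U_{\ell-1}$, the maps $a,a',b$ involve only internal arrows of $R_\ell$. All letters below belong to this register.

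In \eqref{eq:recursion} take $y=e_d$, $x_1=\dots=x_{s+1}=e_c$ and $x_{s+2}=e_{c'}$. By induction, $g_j=(\tau\sigma)^{2^{j-1}}\sigma$ for $j\le s+2$. Since $\sigma a'\sigma=a'$, we obtain
\[
g_{s+3}=1+za'z^{-1},\qquad\text{where } z=(\tau\sigma)^{2q}=1+(a+b+ba)^{2q}.
\]
The last equality holds because $2q$ is a power of $2$.

The links $\{3,4\}$ and $\{2q+5,2q+6\}$ have label $d'$. Hence both $a$ and $b$ kill $Z_4$ and $Z_{2q+5}$. The map $a+b$ shifts the $2q+1$ letters
\[
Z_5,\ X_6,\ Z_7,\ \dots,\ X_{2q+4},\ Z_{2q+5}
\]
one step to the right, and $ba$ sends each of them two steps to the right or to zero. Therefore $zZ_4=Z_4$ and $zZ_5=Z_5+Z_{2q+5}$.

In terms of the symplectic form, $a'v=\langle v,Z_4\rangle Z_5+\langle v,Z_5\rangle Z_4$. Since $z$ is symplectic, it follows that
\[
za'z^{-1}X_4=Z_5+Z_{2q+5}.
\]
But $A_x(4,2q+5)=0$ for all $x$. So $g_{s+3}$ is not of the form $1+a_x$, and the claim follows from Proposition~\ref{prop:level}(2).
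\end{proof}

\subsection{The blocks}

\begin{lemma}\label{lem:maximal}
For $0\le j<\ell$, the gate $U_j$ has a maximal cut along which all blocks are equivalent to $U_{j+1}$.
\end{lemma}

\begin{proof}
Let $M$ be spanned by $X_{18}$, $X_{24}$ and the letters $Z_u$ of the other $28$ qubits of $R_j$. Both $D_j$ and $D_j'$ commute with $\A(M)$, so $M$ is a cut.

Fix a minimal projection of $\A(M)$. On its range, $D_j$ acts as $CD_{j+1}$ and $D_j'$ acts as $D_{j+1}'C'$. Here $C$ and $HC'H$ are products of controlled-$Z$ gates on $R_{j+1}$, up to a scalar. The block is therefore $CU_{j+1}C'$, which is equivalent to $U_{j+1}$.

Suppose that a cut properly contains $M$. Since $D_j$ commutes with $\A(M)$, Proposition~\ref{prop:cut} gives an isotropic subspace $N\supsetneq M$ that is invariant under all $a_x$ and $b_y$. Let $E_{\ge i}$ be the span of the letters of $R_i,\dots,R_\ell$. We have $N\subseteq M^\perp=M\oplus E_{\ge j+1}$. Thus there are $i>j$ and a vector $v\in N\cap E_{\ge i}$ in which some letter $\xi$ of $R_i$ occurs.

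Let $c,c',d,d'$ be the controls of $R_i$, and let $1$ and $2r$ be its end qubits. Consider the six maps
\[
a_{e_c},\quad a_{e_{c'}},\quad a_{e_1},\quad a_{e_{2r}},\quad b_{e_d},\quad b_{e_{d'}}.
\]
A control of $R_i$ may also lie on a link of $R_{i-1}$. The corresponding terms involve only letters of $R_{i-1}$ and $R_{i-2}$, so they vanish on $E_{\ge i}$. Hence each of the six maps moves some letters of $R_i$ one step along the cycle \eqref{eq:cycle}, and kills all other letters in $E_{\ge i}$. Every arrow of the cycle is realized by at least one of them, and $a_{e_1}$ realizes only $X_1\to Z_1$.

Apply to $v$ a sequence of these maps that carries $\xi$ along the cycle to $X_1$, and then apply $a_{e_1}$. No cancellation occurs, because distinct surviving letters remain distinct. The result is $Z_1$, so $Z_1\in N$. Continuing along the cycle, we also find $X_1\in N$. This contradicts the fact that $N$ is isotropic.
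\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas~\ref{lem:reduce} and~\ref{lem:maximal}, a gate obtained from $U_0$ by passing to a block $t\le\ell-1$ times reduces to $U_t$. By Lemma~\ref{lem:maximal}, the gate $U_t$ in turn reduces to $U_{\ell-1}$. By Lemmas~\ref{lem:level} and~\ref{lem:lower}, no such gate lies in $\CH_{s+4}$.

For $k\ge9$ take $\ell=2^{k-8}$ and $s=k-5$, so that $q=8\ell$. Then $6\ell+q-2<16\ell=2^{k-4}$, and $U_0\in\CH_k$ by Lemma~\ref{lem:upper}. We have $s+4=k-1$, and the number of qubits is $30\ell+2q+8=46\ell+8$.

For $k=8$ take $\ell=s=2$. Then $6\ell+q-2=14<16$, so $U_0\in\CH_8$, while no block of $U_0$ lies in $\CH_6$.
\end{proof}

\begin{remark}
The analogy with \cite{AT} is now visible. For fixed $y$, the graph $\Gamma_y$ has no closed walks. So $1+b_y$ and all the maps $1+a_x$ generate a unipotent group. When $y$ varies, the proof of Lemma~\ref{lem:maximal} shows that the internal parts of these maps act irreducibly on the span of the letters of $R_i$, for each $i\ge1$.
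\end{remark}

\section{Testing the hierarchy}\label{sec:test}

\subsection{A gate attached to a graph}

The three forms $d,d',d+d'$ can be replaced by a larger system of constraints. The level of the gate then records whether the system is satisfiable. We first recall a standard separation property, cf.\ \cite{Low,BBCDH}.

\begin{lemma}\label{lem:separation}
Let $k\ge2$ and $U'\in\CH_k$. Suppose that $UPU^*\in\CH_{k-1}$ whenever $P$ is one of the gates $X_u,Z_u$. If $\dist(U,U')<2^{1-k}$, then $U$ is a scalar multiple of $U'$.
\end{lemma}

\begin{proof}
Non-proportional elements of $\CH_{k-1}$ have distance at least $2^{2-k}$. For $k=2$ this holds because they are orthogonal, and for $k>2$ it follows by induction. For $P$ as in the statement,
\[
\|UPU^*-U'PU'^*\|_2\le2\dist(U,U')<2^{2-k}\le1.
\]
So these two self-adjoint unitaries are proportional. They cannot differ by a sign, hence they are equal. Thus $U'^*U$ commutes with all $X_u$ and $Z_u$, and is a scalar.
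\end{proof}

Let $G$ be a graph without isolated vertices that contains two disjoint edges, and index its $m$ edges by $\mathbb Z/m\mathbb Z$. We take control qubits $d_{v,1},d_{v,2}$ for every vertex $v$, and qubits $p_{i,\alpha},p'_{i,\alpha}$ for every edge $i$ and $\alpha\in\{1,2\}$. There are two kinds of links.
\begin{itemize}
\item If edge $i$ joins $u$ and $v$, then $\{p_{i,\alpha},p'_{i,\alpha}\}$ is an odd link with label $d_{u,\alpha}+d_{v,\alpha}$.
\item For all $i,\alpha,\gamma$, the pair $\{p'_{i,\alpha},p_{i+1,\gamma}\}$ is an even link. Its label is a new control qubit, used for this link only.
\end{itemize}
As before, let $D$ and $HD'H$ be the products of the gates of the even and the odd links, respectively. There are no $T$ gates. The gate $U_G=DD'$ acts on at most $12m$ qubits.

A vector $y$ gives each vertex $v$ the color $(y_{d_{v,1}},y_{d_{v,2}})\in\F_2^2$. We call $y$ \emph{proper} if adjacent vertices get different colors.

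\begin{prop}\label{prop:graph}
Let $m+1<2^{k-4}$, and let $P$ be a Pauli gate with $Z$-part $y$. If $y$ is not proper, then $U_GPU_G^*\in\CH_{k-1}$. If $G$ is not $4$-colorable, then $U_G\in\CH_k$. If $G$ is $4$-colorable, then $U_G$ lies in no level of the hierarchy and $\dist(U_G,\CH_k)\ge2^{1-k}$.
\end{prop}

\begin{proof}
Every control qubit occurs in only one of $D$ and $D'$. So its letters can occur only at the beginning or the end of a walk in $\Gamma_y$, and they account for at most two $b$-arrows. The rest of the walk runs around $\mathbb Z/m\mathbb Z$ in one direction, following one of the patterns
\[
Z_{p_{i,\alpha}}\Rightarrow X_{p'_{i,\alpha}}\to Z_{p_{i+1,\gamma}},\qquad
Z_{p'_{i,\alpha}}\Rightarrow X_{p_{i,\alpha}}\to Z_{p'_{i-1,\gamma}}.
\]
If edge $i$ is monochromatic, then the labels of both of its odd links vanish at $y$. In that case a walk has at most $m+1$ $b$-arrows. The first two claims now follow from Proposition~\ref{prop:level}(1).

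Suppose that $G$ is $4$-colorable, and choose a proper $y$ supported on the qubits $d_{v,\alpha}$. For each $i$ choose $\alpha_i$ such that the label of $\{p_{i,\alpha_i},p'_{i,\alpha_i}\}$ does not vanish at $y$. Let $x$ be the indicator vector of the controls of the links $\{p'_{i,\alpha_i},p_{i+1,\alpha_{i+1}}\}$. Then $A_xB_y$ permutes the letters $Z_{p_{i,\alpha_i}}$ cyclically, so it is not nilpotent.

Taking all $x_j=x$ in \eqref{eq:doubling}, we find $\beta_j\ne0$ for every $j$. Since each map $1+a_{x'}$ preserves $E_Z$, Proposition~\ref{prop:level}(2) shows that $U_G$ is not in the hierarchy.

Finally, a vector $y$ with at most one non-zero coordinate is never proper, because $G$ has two disjoint edges. So $U_G$ satisfies the hypothesis of Lemma~\ref{lem:separation}, which gives the bound on the distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(1) Deciding $4$-colorability is NP-complete \cite{GJ}, and this remains true for graphs $G$ as above. Put $k=\lceil\log_2(m+2)\rceil+4$ and $\varepsilon=2^{1-k}$. Then $n$, $2^k$ and $1/\varepsilon$ are all $O(m)$, and both $U_G$ and its inverse have explicit circuits of size $O(m)$. By Proposition~\ref{prop:graph}, the algorithm decides whether $G$ is $4$-colorable in polynomial time.

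(2) Let $G$ consist of $m=2^{k-4}-2$ disjoint edges. Then $G$ is $4$-colorable, so $\dist(U_G,\CH_k)\ge2^{1-k}$. The $Z$-part of a random Pauli gate $P_1$ is proper with probability $(3/4)^m$. If it is not proper, then $\partial_{P_1}U_G\in\CH_{k-1}$, and $\partial_{P_k}\cdots\partial_{P_1}U_G$ is a scalar of modulus one for all $P_2,\dots,P_k$. This gives the stated bound.
\end{proof}

\subsection{Final discussion}

Theorem~\ref{main} says nothing about the conjecture of Wang and Zhang for $k=5,6,7$. It also leaves open the weaker statement that every gate in the hierarchy has some block decomposition with $m\ge1$. If that statement is true, our examples show that the resulting recursion can have length exponential in the level. We do not know whether this length can be bounded in terms of the level alone.

Theorem~\ref{thm:test} does not decide whether $\CH_k$ can be tested with a constant number of queries for each fixed $k$. It does show that in any inequality of the form
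\[
\dist(U,\CH_k)^2\le c_k\Big(1-\|U\|_{P^{k+1}}^{2^{k+1}}\Big),
\]
the constant $c_k$ has to grow at least doubly exponentially with $k$.

\end{document}
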